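# The Dirty Limit of the Eilenberger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Eilenberger equation of superconductivity converge to the solution of the Usadel equation as the mean free path $\epsilon$ tends to zero, with the optimal uniform rate $O(\epsilon)$. The domain need not be convex and the data need not be small. At tunnel barriers we obtain the Kupriyanov–Lukichev condition. At contacts of finite transparency, the boundary value is the end state of a nonlinear matrix Milne problem, for which we prove well-posedness and exponential decay.

**Contents.** 1. Introduction. 2. Asymptotic Analysis. 3. Comparison Principle and Well-Posedness. 4. Well-Posedness and Decay of the Milne Problem. 5. Regularity of the Milne and Usadel Problems. 6. Remainder Estimate. 7. Dirty Limit.

## 1. Introduction

### 1.1. Motivation and Formulation

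Superconducting correlations in a metal with impurities obey a nonlinear kinetic equation, due to Eilenberger [6] and to Larkin and Ovchinnikov [18]. When the mean free path is short (the *dirty limit*), it is routinely replaced by the nonlinear diffusion equation of Usadel [24], on which much of mesoscopic superconductivity rests [3]. We justify this replacement and identify the boundary conditions that go with it.

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain with outer normal $n$. Let $\langle\cdot\rangle$ be the average over $v\in\mathbb S^{d-1}$. For $N\ge1$ put $\tau=\mathrm{diag}(I_N,-I_N)$, $\operatorname{Re}X=\frac12(X+X^*)$, and
$$\mathcal Q=\{g\in\mathbb C^{2N\times2N}:\ g^2=1,\ \operatorname{Re}(\tau g)>0\}.$$
In diffusive units, the Eilenberger equation for $g(x,v)\in\mathcal Q$ is
$$\epsilon\,v\cdot Dg=\big[\tfrac12\langle g\rangle+\epsilon^2H,\ g\big]\quad\text{in }\Omega,\qquad Dg=\nabla g-[A,g].\tag{1.1}$$
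For $x\in\partial\Omega$ and $m=v\cdot n>0$, write $v'=v-2mn$. Behind the wall lies a reservoir with Green's function $g_R(x,v)\in\mathcal Q$. Zaitsev's boundary condition [26], in transfer-matrix form (see [7, 22]), is
$$g(x,v')\,(1+t\,g_R)=(1+t\,g_R)\,g(x,v).\tag{1.2}$$
Here $t=T/(2-T)\in[0,1]$, and $T(x,v)$ is the transparency of the wall. Thus $t=0$ is specular reflection and $t=1$ is an ideal contact. We make two assumptions.

**(A1)** $H(x,v)$, $A_j(x)$ and $g_R(x,v)$ are smooth up to the boundary of their domains. The $A_j$ are anti-Hermitian and commute with $\tau$. For some $\omega\in(0,1]$ we have $\operatorname{Re}(\tau H)\ge\omega$. Decreasing $\omega$, we also have $\operatorname{Re}(\tau g_R)\ge\omega$.

**(A2)** $\partial\Omega$ is the disjoint union of two closed sets, either of which may be empty. On the *contacts* $\Gamma_c$, $t=m^pt_1(x,v)$, where $p\ge0$ is an integer and $t_1>0$ is smooth on $\{m\ge0\}$. On the *tunnel barriers* $\Gamma_t$, $t=\epsilon m(\theta(x,v)+O(\epsilon))$, where $\theta\ge0$ is smooth.

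The standard example of $H$ is a positive multiple of $\tau$ plus a Hermitian off-diagonal pair potential. Exchange fields and real energies with positive broadening are also covered. The field $A$ carries the magnetic and spin–orbit potentials. A delta barrier has $p=2$.

Fix $y\in\Gamma_c$ and put $\mu=-v\cdot n(y)$. On the scale of the mean free path, (1.1) becomes the **nonlinear Milne problem**
$$\mu\,\partial_\eta B=\tfrac12[\langle B\rangle,B]\quad(\eta>0),\qquad B(0,\cdot)\text{ satisfies (1.2) at }y.\tag{1.3}$$
Let $B_\infty(y)$ be the limit of its solution as $\eta\to\infty$. The **Usadel problem** for $G(x)\in\mathcal Q$ is
$$\begin{cases}\frac1d\,D\cdot(G\,DG)=[\langle H\rangle,G]&\text{in }\Omega,\\ G=B_\infty&\text{on }\Gamma_c,\\ G\,D_nG+[Z,G]=0&\text{on }\Gamma_t,\end{cases}\qquad Z=d\,\langle 1_{m>0}\,m^2\theta\,g_R\rangle.\tag{1.4}$$
The last line is the Kupriyanov–Lukichev condition [16].

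### 1.2. Main Result

A solution of (1.1) or (1.3) is a measurable function that takes values in a compact subset of $\mathcal Q$ and is Lipschitz along almost every characteristic segment. We assume (A1) and (A2) throughout.

**Theorem 1.1 (Well-Posedness).** *For each $\epsilon>0$, problem (1.1)–(1.2) has a unique solution $g^\epsilon$. Its values lie in a compact subset of $\mathcal Q$ independent of $\epsilon$.*

**Theorem 1.2 (Milne Problem).** *For each $y\in\Gamma_c$, problem (1.3) has a unique solution $B_y$. There is a smooth map $B_\infty:\Gamma_c\to\mathcal Q$ such that*
$$|B_y(\eta,v)-B_\infty(y)|+\big|\nabla_y\big(\langle B_y\rangle(\eta)-B_\infty(y)\big)\big|\le Ce^{-c\eta}.$$

Let $\eta=\operatorname{dist}(x,\Gamma_c)/\epsilon$. Let $\Omega_c=\{\operatorname{dist}(x,\Gamma_c)<\delta_0\}$ be a thin fixed collar, and let $y=y(x)$ be the nearest boundary point. Define the boundary layer by $\mathcal B=B_y(\eta,v)-B_\infty(y)$ in $\Omega_c$ and $\mathcal B=0$ elsewhere.

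**Theorem 1.3 (Dirty Limit).** *Problem (1.4) has a unique smooth solution $G:\overline\Omega\to\mathcal Q$. For small $\epsilon$, almost everywhere,*
$$|g^\epsilon-G|\le C(\epsilon+e^{-c\eta}),\qquad\big\langle|g^\epsilon-G-\mathcal B|\big\rangle\le C\epsilon.\tag{1.5}$$
*In $\Omega_c$ we also have $|\mu|\,|g^\epsilon-G-\mathcal B|\le C\epsilon$. The current $\epsilon^{-1}\langle v\,g^\epsilon\rangle$ converges to $\frac1dG\,DG$ in distributions. The order $\epsilon$ in (1.5) cannot be improved unless $DG\equiv0$.*

**Remark 1.4.** If $g_R(y,\cdot)$ does not depend on $v$, then $B_y\equiv g_R$. In that case $\mathcal B=0$, and the rigid condition $G=g_R$ holds at a contact of any fixed transparency. The layer matters for anisotropic reservoirs, such as $d$-wave and $p$-wave superconductors.

**Remark 1.5.** The impurity self-energy $\langle g\rangle$ is self-consistent, while $H$, $A$ and $g_R$ are given. This is the usual setting of the proximity effect. We do not treat the gap equation, the case $\omega=0$, or edges where $\Gamma_c$ meets $\Gamma_t$.

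### 1.3. Background and Methods

Usadel obtained his equation by truncating an expansion in spherical harmonics. Kupriyanov and Lukichev derived their condition formally from Zaitsev's. Lambert, Raimondi, Sweeney and Volkov [17] showed that it is only the leading term for small transparency. They wrote down the half-space equation in (1.3), treated arbitrary transparency in the linear case, and computed one further order in the nonlinear case. Formulas for arbitrary transparency were given in [19, 23] under an isotropization hypothesis; see [15] for a recent extension. These arguments are formal, and we know of no earlier convergence proof, even in one space variable. The rigorous derivation of Ginzburg–Landau theory in [8] concerns a different limit.

For linear transport, the diffusive limit and the Milne problem go back to [1, 4]. Wu and Guo [25] found that a flat layer is not uniformly accurate at grazing velocities on a curved wall. Guo and Wu [10, 11] treated convex domains using curved characteristics and weighted bounds on the normal derivative of the layer. Polygons are treated in [20], and a nonlinear Milne problem from radiative heat transfer in [9].

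Our proof has three ingredients.

The first is a stability estimate that needs no smallness. In Riccati amplitudes [7, 21], we show that the squared hyperbolic sine of the distance between two solutions satisfies a scalar kinetic inequality. Its collision kernel depends on *only one* of the two solutions, so barriers can be built from the approximate solution alone. This is a kinetic counterpart of the Jäger–Kaul maximum principle for harmonic maps [14]. The distance is the one used in [2], and contraction in such metrics is a known tool for Dyson equations [12].

The second is a positive matrix $W$ of determinant one which is a subsolution of the *linear* transport equation. The determinant constraint lets us adapt the moment argument of [1] and obtain exponential decay for large data. It also gives a short Liouville theorem for the Usadel equation, in the spirit of [13].

The third is the treatment of curvature. We integrate the flat self-energy along the true broken rays. As in [10, 11], the error is controlled by a weighted bound on the normal derivative. Tangential regularity comes from holomorphic dependence on the data.

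### 1.4. Notation and Structure

We write $|\cdot|$ for Euclidean and operator norms, and $q(\psi)=\psi^*\tau\psi$. The constants $C,c>0$ may change from line to line and do not depend on $\epsilon$. Put $\eta_t=\operatorname{dist}(x,\Gamma_t)/\epsilon$. The collars of $\Gamma_c$ and $\Gamma_t$ are taken a positive distance apart. In both, $\mu=-v\cdot n(y(x))$.

The billiard flow in $\Omega$ preserves Lebesgue measure, and almost every trajectory exists for all times with locally finitely many reflections [5, Ch. 6]. We run it at speed $\epsilon$ and denote the derivative along it by a dot. Thus $\dot u=\epsilon v\cdot\nabla u$ in $\Omega$, and $\dot u=\mu\partial_\eta u$ in the half-space. The values before and after a reflection are $u_{\rm in}$ and $u_{\rm out}$. Suprema over phase space are essential suprema.

Section 2 constructs the expansion away from the contacts. Theorem 1.1 is proved in Section 3, Theorem 1.2 in Sections 4 and 5.1, and Theorem 1.3 in Sections 5.3–7.

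## 2. Asymptotic Analysis

### 2.1. Riccati Amplitudes

Let $\mathbb B$ be the open unit ball of $N\times N$ matrices, and let $\mathbb B_r$ be the closed ball of radius $r<1$. Put $E_\gamma=\{(e,\gamma e):e\in\mathbb C^N\}$, and let $\sigma$ exchange the two blocks of $\mathbb C^{2N}$. If $g^2=1$ and $\psi_\pm=\frac12(1\pm g)\psi$, then
$$\operatorname{Re}\psi^*\tau g\psi=q(\psi_+)-q(\psi_-).\tag{2.1}$$
So $g\in\mathcal Q$ exactly when its $+1$ and $-1$ eigenspaces are $E_{\gamma^+}$ and $\sigma E_{\gamma^-}$ with $\gamma^\pm\in\mathbb B$. The map $g\mapsto(\gamma^+,\gamma^-)$ is a holomorphic chart. Let $\mathcal Q_r$ be the set where $\gamma^\pm\in\mathbb B_r$.

The equation $\dot g=[M,g]$ says that both eigenspaces move with the flow $\dot\psi=M\psi$. This flow moves $E_\gamma$ according to
$$\dot\gamma=F(M,\gamma):=M_{21}+M_{22}\gamma-\gamma M_{11}-\gamma M_{12}\gamma.$$

The *amplitudes* of a field $g$ are $\gamma(x,v)=\gamma^+(g(x,v))$ and $\check\gamma(x,v)=\gamma^-(g(x,-v))$. Put $K=tg_R$ and define $\Psi(K,\gamma)$ by $E_{\Psi(K,\gamma)}=(1+K)E_\gamma$. Then (1.1)–(1.2) is equivalent to
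$$\dot\gamma=F(M[g],\gamma),\qquad\gamma_{\rm out}=\Psi(K,\gamma_{\rm in}),\qquad M[g]=\tfrac12\langle g\rangle+\epsilon v\cdot A+\epsilon^2H,\tag{2.2}$$
together with the mirrored system for $\check\gamma$. The latter has $\check M(v)=-\sigma M(-v)\sigma$ and $\check K(v)=-\sigma K(-v')\sigma$. For $t<1$ this follows because $(1+K)^{-1}$ is a multiple of $1-K$. For $t=1$ both forms say that $\gamma^+(g(v'))=\gamma^+(g_R)$ and $\gamma^-(g(v))=\gamma^-(g_R)$.

The mirrored system has the same structure as (2.2), so we write our arguments for $\gamma$ only. The *residual* $\rho$ of a field is its defect in the two Riccati equations. On $\mathcal Q_r$ it is comparable to the defect in (1.1).

### 2.2. Interior Expansion

Let $G$ be a smooth solution of (1.4); its existence is proved in Section 5.3. If $X$ anticommutes with $G$, then $(Ge^X)^2=1$. Both $v\cdot DG$ and
$$Y=v\cdot D(G\,v\cdot DG)-[H,G]=\tfrac12[G,(v\cdot D)^2G]-[H,G]$$
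anticommute with $G$. The Usadel equation says that $\langle Y\rangle=0$. Expanding,
$$Ge^{\epsilon v\cdot DG+\epsilon^2Y}=G+\epsilon g_1+\epsilon^2g_2+O(\epsilon^3),\qquad g_1=G\,v\cdot DG,\quad g_2=GY+\tfrac12G(v\cdot DG)^2.$$
Here $\langle g_1\rangle=0$, $\frac12[G,g_1]=v\cdot DG$, $[\langle g_2\rangle,G]=0$ and $\frac12[G,g_2]=Y$. Hence this field solves (1.1) up to $O(\epsilon^3)$.

### 2.3. Boundary Layer at Tunnel Barriers

We solve the linear layer equation by Fourier transform, as in [17].

**Lemma 2.1.** *Let $J$ be Lipschitz on $\{\mu\le0\}$, with $\langle1_{\mu<0}\,\mu^2J\rangle=0$. There is a function $z$, linear in $J$, such that*
$$\mu\partial_\eta z+z-\langle z\rangle=0,\qquad z(0,v')-z(0,v)=|\mu|J(v)\quad(\mu<0),$$
*and $|z|+|\nabla_{\eta,v}z|\le C\|J\|_{\rm Lip}\,e^{-\eta/3}$.*

*Proof.* For an even function $\bar z$ on $\mathbb R$, put
$$z=1_{\mu>0}\,\mu J(v')e^{-\eta/\mu}+\int_0^\infty e^{-s}\bar z(\eta-\mu s)\,ds.$$
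Then $\mu\partial_\eta z+z=\bar z$, and the jump condition holds. We have $\langle z\rangle=\bar z$ provided that $\bar z=z_0+\mathcal K*\bar z$, where
$$z_0=\langle1_{\mu<0}|\mu|Je^{-|\eta/\mu|}\rangle,\qquad\mathcal K=\langle(2|\mu|)^{-1}e^{-|\eta/\mu|}\rangle.$$
The Fourier transforms satisfy
$$\hat z_0(\zeta)=2\Big\langle\frac{1_{\mu<0}\,\mu^2J}{1+\zeta^2\mu^2}\Big\rangle,\qquad1-\hat{\mathcal K}(\zeta)=\zeta^2\Big\langle\frac{\mu^2}{1+\zeta^2\mu^2}\Big\rangle.$$
In the strip $|\operatorname{Im}\zeta|\le\frac12$, the last average has positive real part. At infinity, $\hat{\mathcal K}\to0$ and $\hat z_0=O(|\zeta|^{-2})$. By hypothesis, the even function $\hat z_0$ vanishes at $0$. So $\hat z_0/(1-\hat{\mathcal K})$ is analytic in the strip and is $O((1+|\zeta|)^{-2})$.

Its inverse transform $\bar z$ satisfies $e^{|\eta|/3}\bar z\in L^\infty$ and $e^{|\eta|/3}\bar z'\in L^2$. Now $|z_0'|\le Ce^{-|\eta|}$ and $e^{|\eta|/3}\mathcal K\in L^2$. Hence $\bar z'=z_0'+\mathcal K*\bar z'$ is $O(e^{-|\eta|/3})$. The bounds on $z$ follow from its formula. ∎

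At $y\in\Gamma_t$ take $J=2D_nG+\theta G[g_R,G]$. This matrix anticommutes with $G(y)$, and
$$\langle1_{m>0}\,m^2J\rangle=\tfrac1dG\,(G\,D_nG+[Z,G])=0.$$
Apply Lemma 2.1 entrywise to $\frac12(1-G)J$, and, after reversing $v$, to $\frac12(1+G)J$. We obtain $z(y,\eta_t,v)$, anticommuting with $G(y)$, such that
$$\mu\partial_{\eta_t}z=G(y)(z-\langle z\rangle),\qquad z(y,0,v')-z(y,0,v)=mJ.$$
By linearity, $z$ is also Lipschitz in $y$, with the same decay.

Let $\Pi X=\frac12(X-GXG)$, and let $\chi_t$ be a cut-off equal to $1$ near $\Gamma_t$ and supported in its collar. Define
$$g^I=G\exp\big(\epsilon\,v\cdot DG+\epsilon^2Y+\epsilon\chi_t\Pi z\big).$$

**Lemma 2.2.** *We have $|g^I-G|\le C\epsilon$. The residual of $g^I$ is $O(\epsilon^3+\epsilon^2e^{-c\eta_t})$. On $\Gamma_t$, the field $g^I$ satisfies (1.2) up to $O(\epsilon^2m)$.*

*Proof.* With $G$ frozen at $y$, the terms of order $\epsilon$ that contain $z$ cancel by the equation for $z$. The other terms containing $z$ are $O(\epsilon^2(1+\eta_t)e^{-\eta_t/3})$. This is because $|G(x)-G(y)|\le C\epsilon\eta_t$, and $y$ and its frame move at speed $O(\epsilon)$.

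On $\Gamma_t$, the exponents at $v$ and $v'$ are $O(\epsilon)$ and differ by $O(\epsilon m)$. Therefore, up to $O(\epsilon^2m)$,
$$g^I(v')-g^I(v)=\epsilon mG(J-2D_nG)=\epsilon m\theta[g_R,G]=Kg^I(v)-g^I(v')K.\qquad∎$$

## 3. Comparison Principle and Well-Posedness

### 3.1. Hyperbolic Distance

For $\gamma_1,\gamma_2\in\mathbb B$ define
$$\lambda(\gamma_1,\gamma_2)=\max\{-q(\psi-\phi):\ \phi\in E_{\gamma_1},\ \psi\in E_{\gamma_2},\ q(\psi)=1\}.\tag{3.1}$$
For $\psi=(e,\gamma_2e)$, the best $\phi$ is the $q$-orthogonal projection of $\psi$. Then $\xi=\psi-\phi=(\gamma_1^*e',e')$, where $(1-\gamma_1\gamma_1^*)e'=(\gamma_2-\gamma_1)e$. Hence
$$\lambda=\big|(1-\gamma_1\gamma_1^*)^{-1/2}(\gamma_1-\gamma_2)(1-\gamma_2^*\gamma_2)^{-1/2}\big|^2.\tag{3.2}$$
On $\mathbb B_r$, the function $\sqrt\lambda$ is Lipschitz. It is comparable to $|\gamma_1-\gamma_2|$, and to $|\xi|$ for a maximizing pair.

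**Lemma 3.1.** *Let $\dot\gamma_j=F(M_j,\gamma_j)$, with $M_j$ bounded. At almost every time, for a maximizing pair $\phi,\psi$ in (3.1),*
$$\dot\lambda=\mathcal D(M_1,M_2):=-2\operatorname{Re}\xi^*\tau(M_2\psi-M_1\phi)-2\lambda\operatorname{Re}\psi^*\tau M_2\psi.$$
*The map $\mathcal D$ is real-linear and has the following properties.*

*(a) Let $f_1,f_2\in\mathcal Q$ and $\lambda_\pm=\lambda(\gamma^\pm(f_1),\gamma^\pm(f_2))$. Then*
$$\mathcal D(\tfrac12f_1,\tfrac12f_2)\le k_+(\lambda_+-\lambda)+k_-(\lambda_--\lambda),$$
*where $k_\pm\ge0$ depend only on $\psi$ and $f_2$. If $\gamma_2\in\mathbb B_r$ and $f_2\in\mathcal Q_r$, then $k_+\ge c$ and $|k_+-1|+k_-\le C|\gamma_2-\gamma^+(f_2)|$.*

*(b) If $\operatorname{Re}(\tau X)\ge\alpha\ge0$, then $\mathcal D(X,X)\le-4\alpha\lambda$.*

*(c) If $\gamma_1,\gamma_2\in\mathbb B_r$, then $|\mathcal D(0,X)|\le C|X|\sqrt\lambda$.*

*(d) If $\gamma_2=0$ and $\operatorname{Re}(\tau X)\ge\alpha>0$, then $\mathcal D(X,0)\le|X|^2/\alpha-\alpha\lambda$.*

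*Proof.* Move $\phi$ and $\psi$ by $\dot\phi=M_1\phi$ and $\dot\psi=M_2\psi$. The function $\lambda q(\psi)+q(\psi-\phi)$ is nonnegative and vanishes at the given time. So its derivative vanishes there, which is the formula.

For (a), split $\phi$ by the eigenspaces of $f_1$, and $\psi$ by those of $f_2$. Put $\xi_\pm=\psi_\pm-\phi_\pm$ and $k_\pm=\pm q(\psi_\pm)$. Then $f_2\psi-f_1\phi=\xi_+-\xi_-$, so
$$\mathcal D(\tfrac12f_1,\tfrac12f_2)=-q(\xi_+)+q(\xi_-)-\lambda(k_++k_-).$$
By (3.1), $\mp q(\xi_\pm)\le\lambda_\pm k_\pm$. The bounds on $k_\pm$ follow from $|\psi_-|\le C|\gamma_2-\gamma^+(f_2)|$, from $\psi_+\ne0$, and from compactness.

For (b), use $|\xi|^2\ge\lambda$ and $|\psi|\ge1$. Part (c) is immediate. In (d) we have $|\psi|=1$, and
$$\mathcal D(X,0)=2\operatorname{Re}\xi^*\tau X(\psi-\xi)\le2|X||\xi|-2\alpha|\xi|^2.\qquad∎$$

Choose $r$ so that $\Lambda:=r^2/(1-r^2)\ge2\omega^{-2}(\sup|H|^2+\sup|g_R|^2)$. We may enlarge $r$ later. Note that $\mathbb B_r=\{\lambda(\gamma,0)\le\Lambda\}$.

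**Lemma 3.2.** *The map $\Psi(tg_R,\cdot)$ sends $\mathbb B_r$ into $\mathbb B_{r-ct}$. It multiplies $\lambda$ by a factor at most $1-ct$.*

*Proof.* For $t<1$, the matrix $1+tg_R$ is a multiple of $e^{sg_R}$, with $s=\operatorname{artanh}t\ge t$. Apply (d) and (b) to this flow. For $t=1$ the map is constant, equal to the limit as $t\to1$. ∎

We record two tools. Suppose $\operatorname{Re}(\tau M)\ge\alpha>0$ and $\gamma_1,\gamma_2\in\mathbb B_r$. Let $\gamma_1$ obey $\dot\gamma_1=F(M,\gamma_1)$ and the reflection law. Let $\gamma_2$ obey them up to a defect $\rho$, and up to errors $e_i$ at the reflection times $-s_i\in(-s_0,0)$. The defect amounts to adding $\rho$ to the block $M_{21}$. So (b), (c) and Lemma 3.2, applied to $\sqrt\lambda$, give
$$|\gamma_1-\gamma_2|(0)\le C\Big(e^{-\alpha s_0}|\gamma_1-\gamma_2|(-s_0)+\int_0^{s_0}e^{-\alpha s}|\rho(-s)|\,ds+\sum_ie^{-\alpha s_i}|e_i|\Big).\tag{3.3}$$

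**Lemma 3.3.** *Let $S\ge0$ and $\omega'>0$. Let $u$ be bounded above along a trajectory that is infinite in the past. Suppose that $\dot u\le C(S-u)_+-\omega'u$ wherever $u>0$, and that $u_{\rm out}\le\max(u_{\rm in},0)$. Then $u\le CS/(C+\omega')$.*

*Proof.* The function $(u-CS/(C+\omega'))_+$ is bounded and decays at rate at least $\omega'$. Hence it vanishes. ∎

### 3.2. Proof of Theorem 1.1

Let $f$ be a field with values in $\mathcal Q_r$. Consider (2.2) with $M[f]$ in place of $M[g]$. Compare its solution with $\gamma_2=0$, which solves the Riccati equation for $M_2=\frac12\tau+\epsilon v\cdot A$. By (a), (b) and (d), the function $\lambda=\lambda(\gamma,0)$ satisfies
$$\dot\lambda\le\Lambda-\lambda+\epsilon^2\omega(\Lambda/2-\lambda).$$
With Lemma 3.2, this shows that $\mathbb B_r$ is invariant.

Start from $\gamma=0$ at time $-s_0$ and let $s_0\to\infty$. By (b) the limit exists, and it is the only solution with values in $\mathbb B_r$. Together with $\check\gamma$, it defines a field $\mathcal Tf$ with values in $\mathcal Q_r$.

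For two fields, let $\lambda[f_1,f_2](x,v)$ be the larger of the two values of $\lambda$ between corresponding amplitudes. Put $S=\sup\lambda[f_1,f_2]$. By (a) and (b), $\lambda=\lambda[\mathcal Tf_1,\mathcal Tf_2]$ satisfies
$$\dot\lambda\le C(S-\lambda)_+-4\omega\epsilon^2\lambda.$$
Lemma 3.3 gives $\sup\lambda\le CS/(C+4\omega\epsilon^2)$. Thus the iterates of $\mathcal T$ converge uniformly to its unique fixed point. Since $r$ may be arbitrarily close to $1$, uniqueness holds among all solutions. ∎

### 3.3. Kinetic Comparison Inequality

Given $0<\underline k\le1\le\overline k$, define the extremal collision operator
$$\mathcal Nh(v)=\big\langle\underline k\,(h(v)-h(\cdot))_+-\overline k\,(h(v)-h(\cdot))_-\big\rangle.$$
It is the minimum of $\langle k(\cdot)(h(v)-h(\cdot))\rangle$ over $\underline k\le k\le\overline k$. So it is superadditive and positively homogeneous, and
$$\mathcal Nh\ge h-\langle h\rangle-(\overline k-\underline k)\operatorname{osc}_vh,\qquad\mathcal Nh\ge-\overline k\,(\sup h-h).\tag{3.4}$$

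**Lemma 3.4.** *Let $g_1,g_2$ take values in $\mathcal Q_r$. Suppose that $g_1$ solves (1.1) and that $g_2$ has residual $\rho$. Then $\lambda=\lambda[g_1,g_2]$ satisfies*
$$\dot\lambda+\mathcal N\lambda+4\omega\epsilon^2\lambda\le C|\rho|\sqrt\lambda,$$
*with $\underline k=\max(c,\,1-C\operatorname{osc}_vg_2)$ and $\overline k=1+C\operatorname{osc}_vg_2$. For two solutions of the equation in (1.3), $\dot\lambda+\mathcal N\lambda\le0$.*

*Proof.* Apply Lemma 3.1 to an amplitude that attains the maximum. In (a) take $f_j=g_j(x,v_*)$. Then $\lambda_+\le\lambda(x,v_*)$ and $\lambda_-\le\lambda(x,-v_*)$. Averaging over $v_*$ produces the kernel $k(v_*)=k_+(v_*)+k_-(-v_*)$, which lies in $[\underline k,\overline k]$. The other terms are covered by (b) and (c). ∎

**Lemma 3.5 (Barrier).** *Suppose $c\le\underline k$ and $\overline k-\underline k\le C(e^{-c_1\eta}+\epsilon)$. Let $0\le\varkappa(m)\le1-cm^p$, and fix $0<a\le\frac12$. For small $\epsilon\ge0$, there is a smooth function $h_c(\eta,\mu)\ge1$ such that*
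$$\mu\partial_\eta h_c+\mathcal Nh_c\ge e^{-a\eta},\qquad h_c(0,m)-\varkappa(m)h_c(0,-m)\ge m\quad(0<m\le1).$$
*It does not depend on $\epsilon$, and it equals a constant plus $O(e^{-a\eta})$ in $C^1$.*

*Proof.* We combine three functions.

First let $h_2=-e^{-a\eta}/(1-a\mu)$. Then $\mu\partial_\eta h_2+h_2=-e^{-a\eta}$ and $\langle(1-a\mu)^{-1}\rangle\ge1+a^2/d$. By (3.4),
$$\mu\partial_\eta h_2+\mathcal Nh_2\ge\Big(\frac{a^2}d-C(\overline k-\underline k)\Big)e^{-a\eta},\qquad h_2(0,m)-h_2(0,-m)\ge-3am.\tag{3.5}$$

Next let $h_1=\mu\chi(\eta)$, where $\chi(0)=1$ and $\chi=0$ for $\eta\ge1$. Its jump at $\eta=0$ is $2m$, and $\mu\partial_\eta h_1+\mathcal Nh_1\ge-C1_{\eta\le1}$.

Finally let $h_0=-e^{-L\eta}\chi_0(\mu)$, where $0\le\chi_0\not\equiv0$ is supported in $\mu\ge\frac12$ and $L=2\sup\overline k$. Then
$$\mu\partial_\eta h_0+\mathcal Nh_0\ge e^{-L\eta}\big((L\mu-\overline k)\chi_0+\underline k\langle\chi_0\rangle\big)\ge ce^{-L\eta}.$$

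Take $h_c=L_2h_2+L_1h_1+L_0h_0+L_3$, and choose the constants in this order. The constant $L_2$ gives the interior inequality for large $\eta$. Then $L_1$ makes the jump of the first two terms at least $m$. Then $L_0$ gives the interior inequality for the remaining $\eta$. The jump of $h_0$ is nonzero only for $m\ge\frac12$. There $1-\varkappa\ge c$, so a large $L_3$ absorbs it. ∎

## 4. Well-Posedness and Decay of the Milne Problem

### 4.1. A Matrix Subsolution

Given $\gamma\in\mathbb B$, write $\psi\in\mathbb C^{2N}$ as $\phi+\xi$, with $\phi\in E_\gamma$ and $\xi$ $q$-orthogonal to $E_\gamma$. Define $W(\gamma)>0$ by
$$\psi^*W\psi=q(\phi)-q(\xi)=q(\psi)+2\max_{\phi'\in E_\gamma}\big(-q(\psi-\phi')\big).\tag{4.1}$$
The matrix $\tau W$ is a reflection with $N$ eigenvalues $-1$. Hence
$$\det W=1.$$
Direct computation gives $\gamma=-W_{21}(1+W_{11})^{-1}$ and $\operatorname{Tr}W=2\operatorname{Tr}(1+\gamma^*\gamma)(1-\gamma^*\gamma)^{-1}$. In particular, $W$ is bi-Lipschitz on $\mathbb B_r$.

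Let $\dot W_M$ be the derivative of $W$ along $F(M,\cdot)$. By (4.1), $\psi^*\dot W_M\psi=4\operatorname{Re}\xi^*\tau M\phi$.

**Lemma 4.1.** *(i) For $\gamma\in\mathbb B_r$ and $f\in\mathcal Q_r$, the matrix $W(\gamma^+(f))-W(\gamma)-\dot W_{f/2}$ is nonnegative. Its trace is at least $c|\gamma-\gamma^+(f)|^2$.*

*(ii) If $\operatorname{Re}(\tau X)\ge\omega$, then $\operatorname{Tr}\dot W_X\le4N|X|^2/\omega-\omega\operatorname{Tr}W$.*

*Proof.* (i) Put $\phi_\pm=\frac12(1\pm f)\phi$. Since $\xi^*\tau\phi=0$, we have $\psi^*\dot W_{f/2}\psi=-4\operatorname{Re}\xi^*\tau\phi_-$. Use $\phi'=\phi_+$ in (4.1) for $\gamma^+(f)$. This gives
$$\psi^*\big(W(\gamma^+(f))-W(\gamma)\big)\psi\ge-2q(\xi+\phi_-)+2q(\xi)=\psi^*\dot W_{f/2}\psi-2q(\phi_-).$$
Finally, $-q(\phi_-)\ge c|\phi_-|^2\ge c\operatorname{dist}(\phi,E_{\gamma^+(f)})^2$.

(ii) For a unit vector $\psi$,
$$\psi^*\dot W_X\psi\le4|X||\xi|-4\omega|\xi|^2\le2|X|^2/\omega-2\omega|\xi|^2.$$
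Sum over an orthonormal basis and use $\operatorname{Tr}W=-2\sum q(\xi)\le2\sum|\xi|^2$. ∎

### 4.2. Existence, Decay and Uniqueness

We solve (1.3) for an open set of data, because this will give regularity in $y$. Local orthonormal frames identify all the half-spaces. Let $\mathcal X$ be the Banach space of pairs $(K,\check K)$ of Borel matrix functions on $\{\mu<0\}$, with norm $\sup|\mu|^{-p}(|K|+|\check K|)$. By (A2), the data at $y$ depend smoothly on $y$ in $\mathcal X$. Let $\mathcal U$ be the $\kappa$-neighbourhood of all these data.

A perturbation of size $\kappa$ changes $\Psi$ by $O(\kappa m^p)$ in $C^1(\mathbb B_r)$. By Lemma 3.2 and (3.2), the following therefore holds for small $\kappa$ and all data in $\mathcal U$: the map $\Psi$ preserves $\mathbb B_r$ and multiplies $\lambda$ by at most $\varkappa=1-cm^p$.

We write $b,\check b$ for the amplitudes of $B$, and $\Sigma=\langle B\rangle$. Note that $\operatorname{Re}(\tau\Sigma)\ge c$, so (3.3) applies.

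**Theorem 4.2.** *For data in $\mathcal U$, the Milne problem has a unique solution with values in $\mathcal Q_r$. There is $B_\infty\in\mathcal Q_r$ with $|B-B_\infty|\le Ce^{-c\eta}$, uniformly on $\mathcal U$.*

*Proof.* **Step 1: Existence.** Replace $\frac12\Sigma$ by $\frac12\Sigma+\nu\tau$, with $0<\nu<1$. The iteration of Section 3.2 gives a solution $B^\nu$ with values in $\mathcal Q_r$. Since $|\mu\partial_\eta B^\nu|\le C$,
$$|\Sigma^\nu(\eta+s)-\Sigma^\nu(\eta)|\le C\langle\min(1,s/|\mu|)\rangle\le Cs^{3/4}.\tag{4.2}$$
Along a sequence $\nu\to0$, the functions $\Sigma^\nu$ converge locally uniformly. By (3.3), $B^\nu$ then converges pointwise for $\mu\ne0$, and the limit is a solution. Every solution satisfies (4.2).

**Step 2: Decay of the flux.** Let $B$ be any solution with values in $\mathcal Q_r$. Put $W=W(b)$ and $V=\langle|W-\langle W\rangle|^2\rangle$. By Lemma 4.1(i),
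$$\mu\partial_\eta W=\langle W\rangle-W-\mathcal E,\qquad\mathcal E\ge0,\qquad\operatorname{Tr}\langle\mathcal E\rangle\ge cV.$$
The bounded matrices $j=\langle\mu W\rangle$ and $P=\langle\mu^2W\rangle$ satisfy
$$j'=-\langle\mathcal E\rangle,\qquad P'=-j-\langle\mu\mathcal E\rangle.$$
Thus $j$ decreases and $\langle\mathcal E\rangle$ is integrable. Since $P$ is bounded, $j(\infty)=0$. Hence $j\ge0$.

Now expand the identity $\log\det W=0$ around $\langle W\rangle$:
$$0=\log\det\langle W\rangle+\operatorname{Tr}\big(\langle W\rangle^{-1}(W-\langle W\rangle)\big)+O(|W-\langle W\rangle|^2).$$
Multiplying by $\mu$ and averaging gives $\operatorname{Tr}(\langle W\rangle^{-1}j)\le CV$. Because $j\ge0$, we conclude that
$$\operatorname{Tr}j\le CV\le-C\operatorname{Tr}j'.$$
So $\operatorname{Tr}j\le Ce^{-c\eta}$.

**Step 3: Pointwise decay.** Step 2 gives $\int_\eta^\infty V+|P(\eta)-P(\infty)|\le Ce^{-c\eta}$. Also $|\langle W\rangle-dP|\le CV^{1/2}$. Therefore
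$$\int_\eta^\infty\langle|W-dP(\infty)|^2\rangle\le Ce^{-c\eta},$$
and $dP(\infty)=W(b_\infty)$ for some $b_\infty\in\mathbb B_r$. The same holds for $\check b$. The two limits define $B_\infty$, and $\int_\eta^\infty|\Sigma-B_\infty|^2\le Ce^{-c\eta}$.

By (4.2), this implies $|\Sigma-B_\infty|\le Ce^{-c\eta}$ with a smaller $c$. Since $F(\frac12B_\infty,b_\infty)=0$, we may compare $b$ with $b_\infty$ by (3.3). This gives $|B-B_\infty|\le Ce^{-c\eta}$.

**Step 4: Uniqueness.** Let $\lambda=\lambda[B_1,B_2]$ for two solutions. By Lemma 3.4 and Step 3, $\dot\lambda+\mathcal N\lambda\le0$, with $\overline k-\underline k\le Ce^{-c_1\eta}$. Take $a\le c_1$ and
$$h=\eta+1-\mu+Lh_c.$$
The function $\eta+1-\mu$ solves the linear equation $\mu\partial_\eta h+h-\langle h\rangle=0$. So for large $L$, (3.4) and Lemma 3.5 give $\dot h+\mathcal Nh\ge e^{-a\eta}$ and $h_{\rm out}\ge\varkappa h_{\rm in}$.

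Fix $\nu>0$, let $u=\lambda-\nu h$, and suppose that $S=\sup u>0$. On the set $\{u>0\}$, $\eta$ is bounded. There, for some $\omega'>0$,
$$\dot u\le C(S-u)-\nu e^{-a\eta}\le C(S-u)-\omega'u.$$
Also $u_{\rm out}\le\varkappa u_{\rm in}$. Lemma 3.3 gives $S<S$, a contradiction. Hence $\lambda\le\nu h$ for all $\nu>0$, and $\lambda=0$. ∎

## 5. Regularity of the Milne and Usadel Problems

### 5.1. Tangential Derivatives

The iterates that define $B^\nu$ are holomorphic functions of the data in $\mathcal U$. By uniqueness, the whole family $B^\nu$ converges as $\nu\to0$. Bounded pointwise limits of holomorphic maps are holomorphic. So $\Sigma(\eta)$ and $B_\infty$ are holomorphic on $\mathcal U$.

Apply Cauchy's inequality on balls of radius $\kappa$ to the bound $|\Sigma-B_\infty|\le Ce^{-c\eta}$. It shows that the differential of $\Sigma-B_\infty$ obeys the same bound. Composing with the smooth map from $y$ to the data gives the regularity in Theorem 1.2. For the physical data, $r$ may be arbitrarily close to $1$, so uniqueness holds among all solutions. Theorem 1.2 is proved. ∎

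### 5.2. Normal Derivative

**Lemma 5.1.** *For $\mu\ne0$,*
$$|\partial_\eta b|\le Ce^{-c\eta}\big(|\mu|^{-1/2}+1_{\mu>0}\,\mu^{-1}e^{-c\eta/\mu}\big).$$

*Proof.* Fix $\eta$. By Lemma 3.1(a), the flow of $F(\frac12\Sigma(\eta),\cdot)$ preserves the compact convex set $\mathbb B_r$. So this vector field has a zero $b_0\in\mathbb B_r$.

Compare $b$ with the constant $b_0$ along the backward characteristic, stopping at the wall. By (4.2), the defect of $b_0$ at time $-s$ is $O((|\mu|s)^{3/4})$. Hence (3.3) gives
$$|\mu\partial_\eta b|\le C|b-b_0|\le C\big(|\mu|^{3/4}+1_{\mu>0}\,e^{-c\eta/\mu}\big).$$
Theorem 4.2 also gives $|\mu\partial_\eta b|\le Ce^{-c\eta}$. Multiply the power $\frac23$ of the first bound by the power $\frac13$ of the second. ∎

### 5.3. The Usadel Problem

**Theorem 5.2.** *Problem (1.4) has a smooth solution $G:\overline\Omega\to\mathcal Q$.*

*Proof.* We have $D\cdot(G\,DG)=\frac12[G,D\cdot DG]$. The map $X\mapsto\frac12[G,X]$ is invertible on the tangent space $\{XG=-GX\}$. So in the chart $\gamma=(\gamma^+,\gamma^-)$, the problem is a system
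$$\Delta\gamma=f(x,\gamma,\nabla\gamma),\qquad\gamma=\gamma_D\ \text{ on }\Gamma_c,\qquad\partial_n\gamma=f_0(x,\gamma)\ \text{ on }\Gamma_t.$$
Here $f$, $f_0$ and $\gamma_D$ are smooth, and $f$ is a quadratic polynomial in $\nabla\gamma$. For $s\in[0,1]$, replace $(\langle H\rangle,A,Z,\gamma_D)$ by $(s\langle H\rangle+(1-s)\tau,\,sA,\,sZ,\,s\gamma_D)$. We prove a priori bounds uniform in $s$, and keep the old notation.

**Step 1: Range of $G$.** Let $W=W(\gamma^+)$, and fix $x_0$. Conjugating $G$ by a block-diagonal unitary $U(x)$ preserves $\operatorname{Tr}W$ and the form of the problem. So we may assume that $A$ and $\operatorname{div}A$ vanish at $x_0$.

Split $\psi=\phi_0+\xi$ at $x_0$ as in (4.1), and put $\phi(x)=\frac12(1+G(x))\phi_0$. Then $\psi^*W\psi\ge q(\psi)-2q(\psi-\phi(x))$, with equality at $x_0$. At $x_0$, the vectors $\partial_i\phi$ lie in the $-1$ eigenspace, so $q(\partial_i\phi)\le0$. The equation, applied to $\phi_0$, gives $\Delta\phi+d\langle H\rangle\phi_0\in E_{\gamma^+}$. Hence, at an interior point $x_0$,
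$$\psi^*\Delta W\psi\ge4\operatorname{Re}\xi^*\tau\Delta\phi=-d\,\psi^*\dot W_{\langle H\rangle}\psi.\tag{5.1}$$
At $x_0\in\Gamma_t$, the boundary condition gives $\partial_n\phi-Z\phi_0\in E_{\gamma^+}$. So $\partial_nW=\dot W_Z$.

The matrix $Z$ is a nonnegative multiple of an average of $g_R$. By Lemma 4.1(ii), wherever $\operatorname{Tr}W$ exceeds a fixed constant we have $\Delta\operatorname{Tr}W>0$ in $\Omega$ and $\partial_n\operatorname{Tr}W\le0$ on $\Gamma_t$. The maximum principle and Hopf's lemma bound $\operatorname{Tr}W$. The same holds for $\gamma^-$, so $G$ takes values in a fixed $\mathcal Q_r$.

**Step 2: Gradient bound.** Suppose that $\max|\nabla\gamma|\to\infty$ along a sequence of solutions. Rescale around a maximum point so that this maximum becomes $1$. By $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}$ to a nonconstant smooth solution of $[G,\Delta G]=0$ with values in $\mathcal Q_r$. It is defined on $\mathbb R^d$, or on a half-space with constant Dirichlet data or zero Neumann data. In the Neumann case, even reflection gives a solution on $\mathbb R^d$.

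By (5.1), each function $\psi^*W\psi$ is bounded and subharmonic. On a half-space with boundary value $W_\infty$, this gives $W\le W_\infty$ and $\det W_\infty=1$.

On $\mathbb R^d$, the averages of $W$ over large balls increase to a matrix $W_\infty\ge W$. The averages of $|W_\infty-W|$ then tend to zero, so again $\det W_\infty=1$.

In both cases $0<W\le W_\infty$ and the determinants are equal. Hence $W=W_\infty$. So $\gamma^+$ is constant, and likewise $\gamma^-$. This is a contradiction.

**Step 3: Existence.** Steps 1 and 2 and the $W^{2,p}$ estimates bound $\gamma$ in $C^{1,1/2}$, away from the boundary of $\mathbb B^2$. Inverting $2d-\Delta$ with the above boundary conditions turns the system into a compact fixed point problem in $C^{1,1/2}$.

At $s=0$ we have $F(\tau,\gamma^+)=-2\gamma^+$, so $\operatorname{Tr}\dot W_\tau<0$ unless $\gamma^+=0$. By the argument of Step 1, the only solution is then $\gamma=0$. Its linearization $\Delta-2d$ is invertible. So the Leray–Schauder degree is nonzero, and a solution exists at $s=1$. It is smooth by Schauder theory. ∎

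## 6. Remainder Estimate

**Theorem 6.1.** *Let $g^a$ take values in $\mathcal Q_r$, with $\operatorname{osc}_vg^a\le C(\epsilon+e^{-c\eta})$. Suppose that its residual satisfies*
$$|\rho|\le C\epsilon\big(\epsilon^2+\epsilon e^{-c\eta_t}+e^{-c\eta}\big).$$
*Suppose also that it satisfies (1.2) exactly on $\Gamma_c$, and up to $O(\epsilon^2m)$ on $\Gamma_t$. Then $\sup|g^\epsilon-g^a|\le C\epsilon$ for small $\epsilon$.*

*Proof.* **Step 1: Global barrier.** Use the operator $\mathcal N$ of Lemma 3.4 with $g_2=g^a$, and fix $a$ smaller than the decay rates in the hypotheses. Let $\chi_c$ be a cut-off for the collar of $\Gamma_c$. Let $\varphi$ be smooth and supported in the collar of $\Gamma_t$, with $\partial_n\varphi=1$ on $\Gamma_t$. Put
$$h=L+h_c(\infty)+\chi_c\big(h_c(\eta,\mu)-h_c(\infty)\big)+\epsilon\chi_th_2(\eta_t,\mu)+\varphi-\epsilon v\cdot\nabla\varphi.$$

In the collars, the scaled distance has derivative $\mu$, and $\dot\mu=O(\epsilon)$. Near $\Gamma_t$ we have $\overline k-\underline k=O(\epsilon)$. So by (3.4), the function $\varphi-\epsilon v\cdot\nabla\varphi$ contributes at least $-C\epsilon^2$ to $\dot h+\mathcal Nh$. Its jump on $\Gamma_t$ is $2\epsilon m$. The errors from the cut-offs are exponentially small.

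By Lemma 3.5 and (3.5), for large $L$ and small $\epsilon$ we have $1\le h\le C$ and
$$\dot h+\mathcal Nh+4\omega\epsilon^2h\ge c\big(\epsilon^2+\epsilon e^{-a\eta_t}+e^{-a\eta}\big).$$
Moreover, $h_{\rm out}\ge\varkappa h_{\rm in}$ on $\Gamma_c$, and $h_{\rm out}-h_{\rm in}\ge\frac12\epsilon m$ on $\Gamma_t$.

**Step 2: Comparison.** Let $\lambda=\lambda[g^\epsilon,g^a]$ and $\ell=\sup\sqrt\lambda$. On $\Gamma_c$ we have $\lambda_{\rm out}\le\varkappa\lambda_{\rm in}$. On $\Gamma_t$ we have $\sqrt{\lambda_{\rm out}}\le\sqrt{\lambda_{\rm in}}+C\epsilon^2m$, and so
$$\lambda_{\rm out}\le\lambda_{\rm in}+C\epsilon^2m(\ell+\epsilon).$$
Put $u=\lambda-C_1\epsilon(\ell+\epsilon)h$, with $C_1$ large. By Lemma 3.4 and Step 1,
$$\dot u+\mathcal Nu+4\omega\epsilon^2u\le0,\qquad u_{\rm out}\le\max(u_{\rm in},0).$$
If $S=\sup u$ were positive, (3.4) and Lemma 3.3 would give $S<S$. Hence $u\le0$. This means $\ell^2\le C\epsilon(\ell+\epsilon)$, so $\ell\le C\epsilon$. ∎

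## 7. Dirty Limit

### 7.1. Boundary Layer along the True Characteristics

Let $G$ be any smooth solution of (1.4). Put
$$M^a=M[g^I]+\tfrac12\langle\mathcal B\rangle.$$
In $\Omega_c$ we have $M^a=\frac12\langle B_y\rangle+O(\delta_0+\epsilon)$. So for small $\delta_0$ and $\epsilon$, $\operatorname{Re}(\tau M^a)\ge\alpha>0$ throughout $\Omega$.

Let $\hat g$ solve $\epsilon v\cdot\nabla\hat g=[M^a,\hat g]$ with the boundary condition (1.2). It is constructed as $\mathcal Tf$ was in Section 3.2. After enlarging $r$, Lemma 3.1(d) shows that it takes values in $\mathcal Q_r$. We also take $r$ strictly larger than the radius used for the Milne problem. Write $\hat\gamma$ and $\gamma^I$ for the amplitudes of $\hat g$ and $g^I$.

**Lemma 7.1.** *In $\Omega_c$ we have $|\hat g-g^I|\le C(\epsilon^3+e^{-c\eta})$. If $\operatorname{dist}(x,\Gamma_c)<\delta_0/2$, then*
$$|\hat g-g^I-\mathcal B|\le C\epsilon^3+Ce^{-c\eta}\,\Xi,\qquad\Xi=\frac\epsilon{|\mu|^{1/2}}+e^{-c|\mu|/\epsilon}+\frac{\epsilon\eta}{\mu^2}e^{-c\eta/|\mu|}.$$
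*Moreover, $\langle\Xi\rangle\le C\epsilon$ and $|\mu|\,\Xi\le C\epsilon$.*

*Proof.* The bounds on $\Xi$ hold because the density of $\mu$ is bounded near $\mu=0$. Below we take all decay rates $c$ small compared with $\alpha$. Since $\eta$ changes at most at unit speed, the backward trajectory from a point at height $\eta_0$ satisfies
$$e^{-\alpha s}e^{-c\eta(s)}\le e^{-\alpha s/2}e^{-c\eta_0}.\tag{7.1}$$

**Step 1: Rough bound.** By Lemma 2.2, $\gamma^I$ solves the equation for $\hat\gamma$ up to $O(\epsilon^3+\epsilon^2e^{-c\eta_t}+e^{-c\eta})$. Apply (3.3) back to the last reflection. The set $\Gamma_t$ is a fixed distance from $\Omega_c$, so its contribution is exponentially small. This proves the first claim.

**Step 2: A frozen comparison function.** Fix $(x,v)$, with foot point $y$, height $\eta_0$ and normal velocity $\mu_0\ne0$. Let $(x(s),v(s))$ be the backward trajectory, with corresponding $\eta(s)$ and $\mu(s)$. Put $s_0=\kappa_0|\mu_0|/\epsilon$, with $\kappa_0>0$ small. For $s\le s_0$, the trajectory stays in $\Omega_c$ and
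$$\big||\mu(s)|-|\mu_0|\big|\le C\epsilon s\le|\mu_0|/2.$$
So it has at most one reflection in this interval, at a time $s_1\ge\eta_0$. This can happen only if $\mu_0>0$.

Let $w(s)=v$ until this reflection. After it, let $w(s)$ be the mirror image of $v$ in the tangent plane at $y$. Then $|w(s)-v(s)|$ and $|y(x(s))-y|$ are $O(\epsilon s)$. With $b$ the amplitude of $B_y$, define
$$\beta(s)=\gamma^I(x(s),v(s))+b(\eta(s),w(s))-b_\infty.$$
Since $G(y)=B_\infty(y)$, we have $\gamma^I-b_\infty=O(\epsilon(1+\eta_0+s))$. So $\beta\in\mathbb B_r$ if $\delta_0$, $\kappa_0$ and $\epsilon$ are small.

We compute the defect of $\beta$. In forward time,
$$\dot\beta=F(M[g^I],\gamma^I)+F\big(\tfrac12\langle B_y\rangle,b\big)+O(\epsilon^3)+O(\epsilon s)\,|\partial_\eta b|.$$
By Theorem 1.2,
$$M^a=M[g^I]+\tfrac12\big(\langle B_y\rangle-B_\infty(y)\big)+O(\epsilon s\,e^{-c\eta(s)}).$$
For a smooth map $\Phi$,
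$$\Phi(X+X_1+X_2)-\Phi(X+X_1)-\Phi(X+X_2)+\Phi(X)=O(|X_1||X_2|).\tag{7.2}$$
Apply this to $F$ at its zero $X=(\frac12B_\infty,b_\infty)$. Take $X+X_1=(M[g^I],\gamma^I)$ and $X+X_2=(\frac12\langle B_y\rangle,b)$. We obtain
$$|\dot\beta-F(M^a,\beta)|\le C\epsilon^3+C\epsilon(1+s)e^{-c\eta(s)}+C\epsilon s\,|\partial_\eta b(\eta(s),w(s))|.\tag{7.3}$$
At the reflection, $b$ obeys the exact law at $y$, and $K$ is Lipschitz. So the reflection error of $\beta$ is $O(\epsilon(1+s_1))$.

**Step 3: Integration.** Apply (3.3) and (7.1) to $\hat\gamma$ and $\beta$ on $[0,s_0]$. By Step 1, the term at $s_0$ contributes $C\epsilon^3+Ce^{-c\eta_0}e^{-c|\mu_0|/\epsilon}$. The reflection and the first two terms of (7.3) contribute $C\epsilon^3+C\epsilon e^{-c\eta_0}$.

For the last term of (7.3), use Lemma 5.1. Its first part contributes $C\epsilon|\mu_0|^{-1/2}e^{-c\eta_0}$. Its second part is present only if $\mu_0>0$, and only before the reflection. Put $s_*=\eta_0/\mu_0$. On that interval, $s\le2s_*$ and $\eta(s)/\mu_0\ge s_*-2s$. So this part contributes at most
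$$\frac{C\epsilon}{\mu_0}\,e^{-c\eta_0}\int_0^{2s_*}s\,e^{-\alpha s/2}e^{-c(s_*-2s)}\,ds\le\frac{C\epsilon}{\mu_0}\,e^{-c\eta_0}\,s_*e^{-cs_*}.$$
Altogether, $|\hat\gamma-\gamma^I-(b-b_\infty)|\le C\epsilon^3+Ce^{-c\eta}\Xi$ at $(x,v)$.

The same bound holds for the mirrored amplitude, and $\Xi$ is even in $\mu$. Finally, apply (7.2) to the inverse of the chart to pass from amplitudes to matrices. This costs $O(\epsilon(1+\eta)e^{-c\eta})$, which is absorbed. ∎

### 7.2. Proof of Theorem 1.3

**Step 1: Approximate solution.** Let $\chi$ be a cut-off equal to $1$ within distance $\delta_0/4$ of $\Gamma_c$, and equal to $0$ beyond distance $\delta_0/2$. Let $g^a$ be the field with amplitudes $\gamma^I+\chi(\hat\gamma-\gamma^I)$. We check the hypotheses of Theorem 6.1.

- Where $\chi=1$, we have $g^a=\hat g$. So (1.2) holds on $\Gamma_c$. By Lemma 7.1, the residual is at most
$$C|M^a-M[\hat g]|\le C\langle|g^I+\mathcal B-\hat g|\rangle\le C(\epsilon^3+\epsilon e^{-c\eta}).$$
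- Where $0<\chi<1$, the difference $\hat\gamma-\gamma^I$ is $O(\epsilon^3)$. By the equations for $\hat\gamma$ and $\gamma^I$, so is its derivative along characteristics. Hence the residual is $O(\epsilon^3)$.
- Where $\chi=0$, we have $g^a=g^I$, and Lemma 2.2 applies.

The bound on $\operatorname{osc}_vg^a$ follows from Lemma 2.2 and the first claim of Lemma 7.1.

**Step 2: Convergence.** Theorem 6.1 gives $|g^\epsilon-g^a|\le C\epsilon$. Combining this with Lemmas 2.2 and 7.1 proves (1.5) and the weighted estimate in $\Omega_c$. Every smooth solution of (1.4) is therefore the limit of $g^\epsilon$. So the solution given by Theorem 5.2 is unique.

**Step 3: Current and optimality.** On compact subsets of $\Omega$, the function $\zeta=(g^\epsilon-\langle g^\epsilon\rangle)/\epsilon$ is bounded by (1.5). Subtracting from the identity $(g^\epsilon)^2=1$ its average gives $G\zeta+\zeta G=O(\epsilon)$. Hence (1.1) reads
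$$v\cdot Dg^\epsilon=G\zeta+O(\epsilon).$$
So $\zeta$ converges weakly to $G\,v\cdot DG$, and $\epsilon^{-1}\langle v\,g^\epsilon\rangle=\langle v\zeta\rangle$ converges to $\frac1dG\,DG$. If $DG\not\equiv0$, the weak limit of $\zeta$ is nonzero. In that case no function of $x$ alone approximates $g^\epsilon$ to order $o(\epsilon)$ in the interior. ∎
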